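\documentclass[12pt, fleqn]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\i}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\cis}{complete inter\-pola\-ting sequence}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\begin{center}
{\LARGE\bf Complete interpolating sequences, critical values,\\[0.5ex]
and a comparison principle for comb functions}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1ex}

\noindent
\begin{small}
We give a short proof of Semmler's theorem, which parameterizes the real
complete interpolating sequences by conformal maps onto comb domains whose slits
obey the discrete Muckenhoupt condition. The exponential type of the generating
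function and the spacing of its zeros are obtained together, by comparison with
two elementary functions. The spacing bounds are explicit.
\end{small}
\vspace{1ex}

\noindent
Subject Classification (MSC 2020): 42A65, 30D15, 30C20

\section{Interpolation in the Paley-Wiener space and Muckenhoupt conditions}

The \emph{Paley-Wiener space} $PW^2_\pi$ consists of the entire functions that
are square integrable on $\mathbb R$ and whose exponential type does not exceed
$\pi$. A real sequence $\{\lambda_n\}_{n\in\mathbb Z}$ is a \emph{\cis} if for
each $\{a_n\}\in l^2(\mathbb Z)$ there is exactly one $f\in PW^2_\pi$ with
$f(\lambda_n)=a_n$ for all $n$. Equivalently, the functions
$\e^{\i\lambda_nt}$ form a Riesz basis of $L^2(-\pi,\pi)$, see \cite{young}.
Only real sequences $\{\lambda_n\}$ occur in this paper. Their classical
description is due to Pavlov \cite{pav}.

\begin{thm}
\label{pavlov}
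A real sequence $\{\lambda_n\}_{n\in\mathbb Z}$ is a {\cis} exactly when the
following three conditions are met:
\begin{enumerate}
\item $\inf_{n\neq m}|\lambda_n-\lambda_m|>0$;
\item the product (with the factor $z$ in case $\lambda_n=0$)
\begin{equation}
\label{gf}
F(z)=\lim_{R\to\infty}\prod_{|\lambda_n|<R}\left(1-\frac{z}{\lambda_n}\right)
\end{equation}
converges locally uniformly, and this \emph{generating function} has
exponential type $\pi$;
\item for $w(x):=|F(x+\i)|^2$ there is a constant $C$ such that every bounded
interval $I$ satisfies
\begin{equation}
\label{A2}\tag{$A_2$}
\int_I w(x)\,dx\int_I\frac{dx}{w(x)}\leq C|I|^2.
\end{equation}
\end{enumerate}
\end{thm}

A {\cis} is also relatively dense \cite[Section 2]{lyuseip}. Thus it can be
numbered so that, for suitable $\delta,\Delta>0$,
\begin{equation}
\label{gaps}
\delta\leq\lambda_n-\lambda_{n-1}\leq\Delta,\qquad n\in\mathbb Z.
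\end{equation}

Positive numbers $\{d_n\}_{n\in\mathbb Z}$ satisfy the \emph{discrete
Muckenhoupt condition} if, for some constant $C$,
\begin{equation}
\label{A2t}\tag{$\tilde A_2$}
\sum_{n=p}^q d_n\sum_{n=p}^q d_n^{-1}\leq C(q-p+1)^2,\qquad p\leq q.
\end{equation}
Lyubarskii and Seip \cite{lyuseip} used this condition for values of $|F'|^2$ at
zeros of $F$. Semmler \cite{sem} imposed it on the squared critical values of
$F$, which can be prescribed freely. He showed that the separation of the zeros
and the finiteness of the type then need not be assumed (Theorem \ref{main}
below). His proof, the only one known to us, adapts an argument of Eremenko and
Sodin \cite{eresod}. It involves a module theorem of Teichm\"uller, several
estimates of extremal length and harmonic measure, the Gehring-Hayman theorem,
and mean values of BMO functions.

Our aim is to prove the same theorem without these tools. Like \cite{sem}, we
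start from Theorem \ref{pavlov} and from the classical facts collected in the
next section. Nothing proved in \cite{sem} or \cite{eresod} is used.

\section{Comb functions}

The \emph{Laguerre-P\'olya class} consists of the locally uniform limits of real
polynomials with only real zeros. Each of its members $F$ inherits from these
polynomials the property that
\begin{equation}
\label{mono}
|F(x+\i y)|\ \mbox{ is even in $y$ and nondecreasing in $|y|$.}
\end{equation}
By a \emph{comb function} we shall mean a function $F\not\equiv0$ of this class
whose zeros are unbounded in both directions. We list the zeros with
multiplicities, $\lambda_{n-1}\leq\lambda_n$, and call
$(\lambda_{n-1},\lambda_n)$ the $n$-th \emph{gap}. A nonempty gap contains
exactly one critical point $x_n$; for an empty gap we put $x_n:=\lambda_n$. The
\emph{critical values} are $c_n:=F(x_n)$, so that $|c_n|$ is the maximum of $|F|$
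on $[\lambda_{n-1},\lambda_n]$. A comb function is always taken together with a
numbering for which $(-1)^nc_n\geq0$.

To a sequence $s=\{c_n\}_{n\in\mathbb Z}$ we attach the domain
\[
\Omega(s):=\mathbb C\setminus\bigcup_{n\in\mathbb Z}
\{x+\i n\pi\colon x\leq\log|c_n|\},
\]
the $n$-th slit being absent if $c_n=0$. Let $\mathbb C_-$ be the open lower
half-plane. The following representation goes back to MacLane \cite{mac} and
Vinberg \cite{vin}; see \cite[Section 2]{ereyud} for an exposition.

\begin{thm}
\label{comb}
{\rm (a)} Let $F$ be a comb function with critical values $s$. Then $\log F$ has
a branch $\varphi$ in $\mathbb C_-$ whose imaginary part equals $n\pi$ on the
$n$-th gap, for every $n$. It maps $\mathbb C_-$ conformally onto $\Omega(s)$, and
\begin{equation}
\label{norm}
\Re\varphi(\i y)\to+\infty\qquad\mbox{as }y\to-\infty.
\end{equation}
{\rm (b)} Let $(-1)^nc_n>0$ for all $n\in\mathbb Z$, and let
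$\varphi:\mathbb C_-\to\Omega(s)$ be a conformal map with {\rm (\ref{norm})}.
Then $\e^{\varphi}$ extends to a comb function with critical values $s$.
\end{thm}

The second fact is Wolff's theorem on the angular derivative, a consequence of
the Herglotz formula; see for instance \cite[Lemma 3]{berere}.

\begin{thm}
\label{wolff}
For every holomorphic map $\alpha:\mathbb C_-\to\mathbb C_-$ there is
$a\in[0,\infty)$ such that $|\Im\alpha(z)|\geq a|\Im z|$ in $\mathbb C_-$, and
$\alpha(z)/z\to a$ as $z\to\infty$ in any sector $\Im z\leq-\eta|\Re z|$ with
$\eta>0$.
\end{thm}

Finally, let $F\not\equiv 0$ be a real entire function of exponential type with
real zeros and with $\int_{\mathbb R}(1+x^2)^{-1}\log^+|F(x)|\,dx<\infty$. Then
$F$ is a constant multiple of the locally uniformly convergent product
(\ref{gf}) over its zeros. This is the product formula for the \emph{Cartwright
class} \cite[Lecture 17]{lev}; its exponential factor is absent because $F$ is
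real.

We write $\sigma(F):=\limsup_{z\to\infty}|z|^{-1}\log|F(z)|$ for the exponential
type. The notation $A\asymp B$ means that $A/B$ stays between two positive
constants.

\section{Characterization by critical values}

The proof rests on the following observation. If one slit of $\Omega(s)$ is kept
fixed and the others are lengthened, then the gap belonging to the fixed slit
shrinks, provided that lengths are measured in units of $1/\sigma(F)$. Now
(\ref{A2t}) allows the critical values to grow or decay at most linearly, as seen
from any one of them. So it will be enough to write down one function whose
critical values grow at least that fast, and one whose critical values decay at
least that fast. In this way we obtain the main result of \cite{sem}.

\begin{thm}[Semmler]
\label{main}
Suppose that $s=\{c_n\}_{n\in\mathbb Z}$ satisfies $(-1)^nc_n\geq0$ and that the
numbers $d_n=c_n^2$ satisfy {\rm (\ref{A2t})}; in particular, no $c_n$ vanishes.
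Let $\varphi:\mathbb C_-\to\Omega(s)$ be any conformal map with
{\rm (\ref{norm})}. Then $F=\e^\varphi$ extends to an entire function of
exponential type. The type can be made equal to $\pi$ by rescaling the variable,
and whenever it equals $\pi$, the zeros of $F$ form a real {\cis}. Conversely,
each real {\cis} is the zero sequence of such a function of type $\pi$.
\end{thm}

\begin{proof}
We begin with the comparison principle. It is a form of Lindel\"of's principle,
and the boundary step in its proof is the half-plane version of L\"owner's lemma
\cite{loe}. The closest statement we know is the monotonicity of gap lengths used
by Kargaev and Korotyaev \cite[Section 2]{karkor} for combs of
Marchenko-Ostrovskii type with bounded slits. For a comb function $F$ with
$c_0=1$, let
\[
\ell_-(F):=x_0-\lambda_{-1},\qquad \ell_+(F):=\lambda_0-x_0
\]
be the lengths of the two parts into which $x_0$ divides its gap.

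\begin{lem}
\label{compare}
Let $F$ and $G$ be comb functions whose critical values $s=\{c_n\}$ and
$\tilde s=\{\tilde c_n\}$ satisfy $c_0=\tilde c_0=1$ and
$|c_n|\leq|\tilde c_n|$ for all $n$. If $\sigma(F)<\infty$, then
$\sigma(G)<\infty$ and
\[
\sigma(G)\,\ell_\pm(G)\leq\sigma(F)\,\ell_\pm(F).
\]
\end{lem}

\begin{proof}
Write $F=\e^\varphi$ and $G=\e^\psi$ as in Theorem \ref{comb}(a). Since
$\Omega(\tilde s)\subset\Omega(s)$, the function
$\alpha:=\varphi^{-1}\circ\psi$ maps $\mathbb C_-$ into itself, and
$G=F\circ\alpha$. Let $a$ be the number given by Theorem \ref{wolff}. It suffices
to show that
\begin{equation}
\label{two}
\sigma(G)\leq a\,\sigma(F)\qquad\mbox{and}\qquad a\,\ell_\pm(G)\leq\ell_\pm(F).
\end{equation}

Fix $\eta>0$. For $z\neq0$ with $\Im z\leq0$, the point $z':=z-\i\eta|z|$ lies in
the sector $\Im z'\leq-\eta|\Re z'|$. By (\ref{mono}) and Theorem \ref{wolff},
\[
|G(z)|\leq|G(z')|=|F(\alpha(z'))|,\qquad
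|\alpha(z')|\leq(a+o(1))(1+\eta)|z|\quad\mbox{as }z\to\infty.
\]
As $G$ is real, this gives $\sigma(G)\leq(1+\eta)a\,\sigma(F)$. Letting
$\eta\to0$ we get the first inequality in (\ref{two}).

Let $J$ be the interval $(x_0,\lambda_0)$ for $F$, and $\tilde J$ the
corresponding interval for $G$. The two functions map these intervals onto
$(0,1)$ with negative derivative. Hence $\beta:=(F|_J)^{-1}\circ G$ is a
real-analytic bijection $\tilde J\to J$ with $\beta'>0$. Near a point
$x\in\tilde J$ it extends holomorphically and sends points of $\mathbb C_-$ into
$\mathbb C_-$. At these points $\varphi\circ\beta=\psi$, because both sides are
logarithms of $G$ whose imaginary parts tend to $0$ at $x$. So $\beta=\alpha$
there, and Theorem \ref{wolff} yields
\[
\beta'(x)=\lim_{y\to0-}\frac{\Im\alpha(x+\i y)}{y}\geq a.
\]
Integration over $\tilde J$ gives $a\,\ell_+(G)\leq\ell_+(F)$. The same argument
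applies to the intervals $(\lambda_{-1},x_0)$, on which both derivatives are
positive.
\end{proof}

Next we choose the two functions with which $F$ is to be compared.

\begin{lem}
\label{spacing}
Let $F$ be a comb function with nonzero critical values such that, for some
$K\geq2$,
\begin{equation}
\label{linear}
|c_n/c_m|\leq K|n-m|,\qquad n\neq m.
\end{equation}
Put $\varepsilon:=1/(4\sqrt K)$ and $N:=\lceil\log_2K\rceil$. Then
$0<\sigma(F)<\infty$, and for every $m\in\mathbb Z$ both $x_m-\lambda_{m-1}$ and
$\lambda_m-x_m$ lie between $\pi\varepsilon/\sigma(F)$ and $\pi N/\sigma(F)$.
\end{lem}

\begin{proof}
The functions
\[
U(z):=\left(1-\frac{z^2}{\varepsilon^2}\right)\frac{\sin\pi z}{\pi z},\qquad
L(z):=\left(\frac{\sin(\pi z/N)}{\pi z/N}\right)^N
\]
are even comb functions of type $\pi$. We number them so that $x_0=0$. Then both
have the critical value $1$ at index $0$, and
\[
\ell_\pm(U)=\varepsilon,\qquad\ell_\pm(L)=N.
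\]

For $n\geq1$, the $n$-th gap of $U$ contains $t=n-\frac12$. Since
$t\geq2\varepsilon$ and $t\geq n/2$,
\[
|U(t)|=\frac{t^2/\varepsilon^2-1}{\pi t}\geq\frac{3t}{4\pi\varepsilon^2}
\geq\frac{6}{\pi}Kn\geq Kn.
\]
All zeros of $L$ have multiplicity $N$. For $n\geq1$, its $n$-th gap is therefore
empty unless $n=kN$ with $k$ an integer, and then it is $(kN,(k+1)N)$. Since
$\pi^N\geq2^N(3/2)^N\geq KN$, on this gap we have
\[
|L|\leq(\pi k)^{-N}\leq\frac1{KNk}=\frac1{Kn}.
\]
By symmetry, for every $n\neq0$ the $n$-th critical value of $U$ has modulus at
least $K|n|$, and that of $L$ has modulus at most $1/(K|n|)$.

Fix $m$ and let $F_m:=F/c_m$, renumbered so that $x_m$ gets the index $0$. Its
critical values are $c_{m+n}/c_m$. For $n\neq0$ their moduli lie between
$1/(K|n|)$ and $K|n|$, by (\ref{linear}). Lemma \ref{compare} for the pair
$L,F_m$ shows that $\sigma(F)=\sigma(F_m)$ is finite. Hence the lemma also applies
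to the pair $F_m,U$, and the two conclusions read
\[
\pi\varepsilon\leq\sigma(F)\,\ell_\pm(F_m)\leq\pi N.
\]
In particular $\sigma(F)>0$, and the assertion follows.
\end{proof}

It remains to relate the critical values to the weight $w$. One formula will
serve for both directions of the theorem. Lyubarskii and Seip
\cite[Lemma 2]{lyuseip} also estimate the product by cancelling its first-order
terms; here the cancellation comes from $F'(x_n)=0$.

\begin{lem}
\label{local}
Let $\{\lambda_n\}$ satisfy {\rm (\ref{gaps})}, and let $F$ be a nonzero real
multiple of the locally uniformly convergent product {\rm (\ref{gf})}. Let
$x_n+\tau_n$ be a zero of $F$ nearest to $x_n$. Then
\begin{equation}
\label{formula}
|F(x_n+t+\i)|\asymp\frac{|c_n|}{|\tau_n|}\,\e^{t/\tau_n},\qquad
n\in\mathbb Z,\ -\Delta\leq t\leq\Delta,
\end{equation}
with constants depending only on $\delta$ and $\Delta$.
\end{lem}

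\begin{proof}
Fix $n$ and put $t_k:=\lambda_k-x_n$. Then
$F(x_n+z)/c_n=\lim_{R\to\infty}\prod_{|\lambda_k|<R}(1-z/t_k)$. Differentiation
at $z=0$ shows that $\lim_{R\to\infty}\sum_{|\lambda_k|<R}1/t_k=0$. Consequently
\[
F(x_n+z)=c_n\prod_{k\in\mathbb Z}E(z/t_k),\qquad E(\zeta):=(1-\zeta)\e^\zeta.
\]
Take $z=t+\i$ with $|t|\leq\Delta$. The factor with $t_k=\tau_n$ has modulus
$|\tau_n-t-\i|\,|\tau_n|^{-1}\e^{t/\tau_n}$, and
$1\leq|\tau_n-t-\i|\leq1+2\Delta$.

For all other factors $|t_k|\geq\delta/2$. Hence $z/t_k$ belongs to the compact
set
\[
\{u(v+\i)\colon u,v\in\mathbb R,\ |u|\leq2/\delta,\ |v|\leq\Delta\},
\]
which does not contain $1$. Since $\log E(\zeta)=O(\zeta^2)$ at the origin, we
have $\bigl|\log|E(\zeta)|\bigr|\leq M|\zeta|^2$ on this set, with
$M=M(\delta,\Delta)$. So the logarithm of the modulus of the product of these
factors is bounded in absolute value by
\[
M(1+\Delta^2)\cdot2\sum_{j=0}^\infty\left(\frac\delta2+j\delta\right)^{-2}<\infty.
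\qedhere
\]
\end{proof}

Note that $|\tau_n|\leq\Delta$. So if $\inf_n|\tau_n|>0$, then (\ref{formula})
says that $w(x)=|F(x+\i)|^2$ satisfies
\begin{equation}
\label{step}
w(x)\asymp c_n^2,\qquad \lambda_{n-1}\leq x\leq\lambda_n,\ n\in\mathbb Z.
\end{equation}
Under (\ref{gaps}) and (\ref{step}), condition (\ref{A2}) for $w$ is equivalent
to (\ref{A2t}) for $\{c_n^2\}$. This routine fact is checked in Lemma
\ref{transfer} at the end of the paper.

\medskip
Now let $s$ and $\varphi$ be as in the theorem. By Theorem \ref{comb}(b),
$F=\e^\varphi$ is a comb function with critical values $s$. Keeping one term of
each sum in (\ref{A2t}) we find $c_n^2/c_m^2\leq C(|n-m|+1)^2$, where necessarily
$C\geq1$. Thus (\ref{linear}) holds with $K=2\sqrt C$, and
$0<\sigma(F)<\infty$ by Lemma \ref{spacing}. Replacing $\varphi(z)$ by
$\varphi(\pi z/\sigma(F))$ makes the type equal to $\pi$.

Suppose that $\sigma(F)=\pi$. Then Lemma \ref{spacing} gives (\ref{gaps}) with
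$\delta=2\varepsilon$ and $\Delta=2N$, and also $|\tau_n|\geq\varepsilon$. In
particular, condition (i) of Theorem \ref{pavlov} holds. On the $n$-th gap,
$n\neq0$, we have $|F(x)|\leq K|c_0||n|$ and $|x-x_0|\geq\varepsilon|n|$. Hence
$F(x)=O(|x|)$ as $x\to\pm\infty$, and the Cartwright product formula gives (ii).
Lemma \ref{local} now yields (\ref{step}), and (iii) follows from (\ref{A2t}).
So the zeros of $F$ form a {\cis}.

\medskip
For the converse, let $\{\lambda_n\}$ be a {\cis}, numbered so that (\ref{gaps})
holds. By Theorem \ref{pavlov}, its generating function $F$ is a comb function of
type $\pi$, and $w$ satisfies (\ref{A2}). After a change of sign of $F$, if
necessary, we have $(-1)^nc_n>0$. By Theorem \ref{comb}(a), $F=\e^\varphi$ with a
conformal map $\varphi:\mathbb C_-\to\Omega(s)$ satisfying (\ref{norm}). Insert
(\ref{formula}) into (\ref{A2}) for $I=[x_n-\Delta,x_n+\Delta]$. The factors
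$|c_n/\tau_n|$ cancel, and we see that
\[
\int_{-\Delta}^\Delta\e^{2t/\tau_n}dt\int_{-\Delta}^\Delta\e^{-2t/\tau_n}dt
=\tau_n^2\sinh^2\frac{2\Delta}{\tau_n}
\]
is bounded in $n$. This forces $\inf_n|\tau_n|>0$. Therefore (\ref{step}) holds,
and (\ref{A2t}) for $\{c_n^2\}$ follows from (\ref{A2}).
\end{proof}

\section{Explicit bounds for the gaps}

With $K=2\sqrt C$, the numbers in Lemma \ref{spacing} satisfy
$2\varepsilon\geq\frac13C^{-1/4}$ and $2N\leq4+\log_2C$. So the proof gives
quantitative information at no extra cost.

\begin{cor}
Let $F$ be a comb function of type $\pi$ whose squared critical values satisfy
{\rm (\ref{A2t})} with the constant $C$. Then
\[
\tfrac13\,C^{-1/4}\leq\lambda_n-\lambda_{n-1}\leq4+\log_2C,\qquad n\in\mathbb Z.
\]
\end{cor}

\section{Summary and open questions}

The passage from Theorem \ref{pavlov} to Theorem \ref{main} needs two
ingredients. Comparison with $U$ and $L$ determines the growth of $F$ and the
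spacing of its zeros and critical points. Expansion of the product at a critical
point then converts either Muckenhoupt condition into the other. The first step
uses only the pointwise bound (\ref{linear}). It therefore applies also to
sine-type functions with real zeros, for which $|c_n|\asymp1$ by \cite{eresod}.

As in \cite{sem}, Pavlov's theorem is used and not reproved, and sequences with
non-real points are not treated. We have not determined the best possible
dependence of the gap bounds on $C$.

\section{An elementary lemma}

\begin{lem}
\label{transfer}
Let $\{\lambda_n\}$ satisfy {\rm (\ref{gaps})}, and let $w$ be a measurable
function with $w\asymp d_n>0$ on $I_n:=[\lambda_{n-1},\lambda_n]$, uniformly in
$n$. Then $w$ satisfies {\rm (\ref{A2})} if and only if $\{d_n\}$ satisfies
{\rm (\ref{A2t})}.
\end{lem}

\begin{proof}
For $I=I_p\cup\dots\cup I_q$ we have
\[
|I|\asymp q-p+1,\qquad\int_Iw^{\pm1}\,dx\asymp\sum_{n=p}^qd_n^{\pm1}.
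\]
So (\ref{A2t}) is equivalent to (\ref{A2}) for intervals of this form, and we
only have to pass from these to an arbitrary interval $I$. If $|I|\geq\delta$,
then $I$ lies in such a union of length at most
$|I|+2\Delta\leq(1+2\Delta/\delta)|I|$, which gives the required bound. If
$|I|<\delta$, then $I\subset I_n\cup I_{n+1}$ for some $n$. Since (\ref{A2t})
implies $d_n\asymp d_{n+1}$, we have $w\asymp d_n$ on $I$, and the bound holds
again.
\end{proof}

\end{document}
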